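\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp Variance Laws for Passive Tracers\\ in a Shear Flow with Random or Periodic Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the size of the state that a source sustains in a two-dimensional shear flow, for every bounded measurable velocity profile and every diffusivity $\kappa$. For a white-in-time source, the variance is comparable, with absolute constants, to a trace formed from an explicit self-adjoint Schr\"odinger operator. For a time-periodic plane-wave source, it is comparable to the integral of a squared local time. For piecewise monotone profiles and homogeneous noise, the exact limit of $\kappa^{1/3}$ times the stationary variance is found.
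\end{abstract}

\section{Introduction}

A pollutant discharged into a current is carried along without acting back on the flow. When the discharge continues for a long time, the practical question is how large the fluctuations of such a passive tracer become.

We consider a concentration $C(x,y,t)$, of period $1$ in $x$ and $y$, which satisfies
\begin{equation}\label{eqn}
C_t+u(y)C_x=\kappa(C_{xx}+C_{yy})+\mbox{source},\qquad C(x,y,0)=C_0(x,y).
\end{equation}
Here $\kappa>0$, and the real periodic profile $u$ is only assumed to be bounded and measurable. We work in the complexified space $\dot L^2_{per}$ of square-integrable periodic functions with zero mean. The source-free semigroup $S(t)$ satisfies $\|S(t)\|\le e^{-4\pi^2\kappa t}$ there.

Duan \cite{Duan} proved that a time-periodic source gives a time-periodic solution, and that a white noise source gives a unique, attracting invariant measure. These statements do not describe how the flow shapes the limiting state.

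Much of the later work concerns the decay of $S(t)$. Rates are known for smooth profiles \cite{BCZ,Wei,CZD} and for classes of rough ones \cite{Wei,CCZW}. Under smoothness and non-degeneracy assumptions they are also known streamline by streamline \cite{GLM,AB,He}. Such estimates give upper bounds on the forced variance in the classes that they cover. Invariant measures with weak noise are studied in \cite{BCZGH,BCZ}, and a steady source in a sine flow is treated by formal asymptotics in \cite{STD}. For sources in chaotic flows see \cite{BBPS,LM}. To our knowledge, no matching upper and lower bounds on the forced state were available for general shear profiles.

Our answer is expressed through local times. Let $U$ be a primitive of $u$ on $\R$. For an integer $k\ne0$ and a frequency $\omega\in\R$, let $r$ be the largest number in $(0,1/(2\pi|k|)]$ with
\[
2r\min_{a\in\R}\int_{y-r}^{y+r}|2\pi kU(z)-\omega z-a|^2\,dz\le\kappa^2 .
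\]
Define
\begin{equation}\label{tau}
\tau_{k,\omega}(y)=r^2/\kappa,\qquad \tau_k(y)=\max_\omega\tau_{k,\omega}(y),\qquad \tau_0=\infty .
\end{equation}
Thus $\tau_k(y)$ is the time needed to diffuse across the widest band around $y$ in which the flow acts like a rigid translation. Let $\cH$ be the self-adjoint operator that acts on the coefficient of $e^{2\pi ikx}$ as
\[
\cH_k=-\kappa\,\partial_y^2+1/\tau_k(y).
\]
Our main estimate is
\begin{equation}\label{main}
\int_0^t\|S(s)g\|^2\,ds\asymp\big\langle(\cH+1/t)^{-1}g,g\big\rangle
\qquad(g\in\dot L^2_{per},\ 0<t\le\infty).
\end{equation}
Throughout, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with \emph{absolute} constants. In particular, the constants in (\ref{main}) do not depend on $u$, $\kappa$, $t$ or $g$.

Several ingredients come from earlier work. Wei \cite{Wei} bounded the decay rate by the distance of $U$ from affine functions, minimized over all positions; (\ref{tau}) is a local form of his quantity. Critical lengths of this kind are classical for nonnegative potentials, following Otelbaev and Fefferman--Phong; see \cite{CS,Shen}. The quasi-derivatives used below are those of \cite{SS}.

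Section 2 treats the time-periodic source and develops the Green function bounds. Section 3 proves (\ref{main}) and applies it to the random source. Section 4 summarizes the results.

\section{Time-periodic source}

Let the source $f$ have period $T$ in time and be square integrable over a period. The $x$-average of $C$ solves a heat equation that does not involve $u$, so we assume that $f$ has zero $x$-average. Because $S(t)$ decays exponentially,
\[
C_*(t)=\int_0^\infty S(s)f(t-s)\,ds
\]
is the only $T$-periodic mild solution, and it attracts all others. Write
\[
f=\sum_{k\ne0}\sum_{n\in\Z}f_{kn}(y)e^{2\pi ikx-i\omega_nt},\qquad \omega_n=2\pi n/T .
\]
Fix $k\neq0$ and put
\[
m=2\pi|k|,\qquad V=2\pi ku/\kappa,\qquad L=-\partial_y^2+m^2+iV,\qquad R_\lambda=(L-i\lambda)^{-1}.
\]
On the $k$-th mode, $S(t)$ acts as $S_k(t)=e^{-\kappa tL}$. The $(k,n)$ coefficient of $C_*$ is $\kappa^{-1}R_{\omega_n/\kappa}f_{kn}$. Our estimates for $L$ will hold for every real $m\ge2\pi$ and every bounded real periodic $V$.

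\paragraph{Local lengths.}
For a bounded interval $I$ and $\lambda\in\R$, let $\Theta$ be the primitive of $V-\lambda$ with zero mean on $I$. Set
\[
N_\lambda(I)=|I|\int_I\Theta^2,\qquad N(I)=\min_\lambda N_\lambda(I).
\]
Both are nondecreasing in $I$ and continuous in its endpoints, and
\begin{equation}\label{Nup}
N_\lambda(I)\le|I|^4\|V-\lambda\|_{L^\infty(I)}^2 .
\end{equation}
With $I(y,r)=(y-r,y+r)$, define
\[
\rho_\lambda(y)=\max\{r\le1/m:\ N_\lambda(I(y,r))\le1\},\qquad \rho(y)=\max_\lambda\rho_\lambda(y).
\]
Then $\tau_{k,\omega}=\rho_{\omega/\kappa}^2/\kappa$ and $\tau_k=\rho^2/\kappa$. The functions $\rho_\lambda$ and $\rho$ are positive and periodic. They are $1$-Lipschitz, because $I(y',r-|y-y'|)\subset I(y,r)$. If $\rho_\lambda(y)<1/m$, then $N_\lambda(I(y,\rho_\lambda(y)))=1$.

By orthogonal projection, $N_\lambda(I)=N(I)+|I|^4(\lambda-\lambda_I)^2/12$ for some $\lambda_I$. Hence
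\begin{equation}\label{freq}
|\{\lambda:\rho_\lambda(y)\ge r\}|\le2r^{-2},\qquad \int_\R\rho_\lambda(y)^3\,d\lambda\le6\rho(y).
\end{equation}
The second bound follows from the first and $\rho_\lambda\le\rho$.

\paragraph{An adapted partition.}
Let $\sigma$ be $\rho_\lambda$ or $\rho$. Since $\int_0^1dy/\sigma\ge2\pi$, we can choose increasing points $y_j$, $j\in\Z$, such that $y_{j+J}=y_j+1$ for some $J$ and all the integrals $\int_{y_j}^{y_{j+1}}dy/\sigma$ lie in $[1/16,1/8]$. Put
\[
\sigma_j=\sigma(y_j),\qquad I_j=(y_{j-1},y_{j+1}),\qquad I_j^*=(y_{j-2},y_{j+2}).
\]
As $|(\log\sigma)'|\le1/\sigma$, we have $e^{-1/4}\le\sigma/\sigma_j\le e^{1/4}$ on $I_j^*$. Therefore $y_{j+1}-y_j\asymp\sigma_j$ and $I_j^*\subset I(y_j,\sigma_j/2)$.

Take a smooth partition of unity $\chi_j$ subordinate to the $I_j$, and smooth cutoffs $\eta_j$ supported in $I_j^*$ and equal to $1$ on $I_j$. We may assume that their derivatives of order $\nu\le2$ are $\lesssim\sigma_j^{-\nu}$. All choices indexed by $j$ are made periodically. Sums over $j$ run over $\Z$ on the line and over $1\le j\le J$ on the circle.

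Choose $\lambda_j$ with $N_{\lambda_j}(I)\le1$ for $I=I(y_j,\sigma_j)$, taking $\lambda_j=\lambda$ when $\sigma=\rho_\lambda$. Let $\Theta$ be the corresponding primitive on $I$, and solve
\[
\psi_j''=i(V-\lambda_j)\psi_j,\qquad \psi_j(y_j)=1,\qquad\psi_j'(y_j)=i\Theta(y_j).
\]
The quasi-derivative $P=\psi_j'-i\Theta\psi_j$ satisfies $P(y_j)=0$ and $P'=\Theta^2\psi_j-i\Theta P$. So $Y=|\psi_j|+|I||P|$ obeys
\[
|Y'|\le(|I|^{-1}+|\Theta|+|I|\Theta^2)Y,
\]
and $Y\le e^3$ on $I$ by the Gronwall inequality. Also $(|\psi_j|^2)''=2|\psi_j'|^2\ge0$ and $(|\psi_j|^2)'(y_j)=0$. Thus, on $I$,
\begin{equation}\label{psi}
1\le|\psi_j|\lesssim1,\qquad\int_I|\psi_j'|^2\lesssim\sigma_j^{-1}.
\end{equation}
These functions remove the potential locally:
\begin{equation}\label{conj}
(L-i\lambda_j)(\psi_jw)=\psi_j(m^2w-w'')-2\psi_j'w'.
\end{equation}

\paragraph{The Green function.}
Let $\phi_\pm$ be nonzero solutions of $(L-i\lambda)\phi=0$ on $\R$ that belong to $H^1$ near $\pm\infty$. They exist, uniquely up to a factor, by the Lax--Milgram theorem. Integration by parts gives
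\[
-\re(\phi_+'\bar\phi_+)(a)=\int_a^\infty(|\phi_+'|^2+m^2|\phi_+|^2)\ge m|\phi_+(a)|^2,
\]
and similarly for $\phi_-$. So $\phi_\pm$ never vanish, and $M_\pm=\mp\phi_\pm'/\phi_\pm$ satisfy $\re M_\pm\ge m$.

The Green function $G_\lambda$ of $L-i\lambda$ on $\R$ is symmetric, and $G_\lambda(y,y)=1/(M_+(y)+M_-(y))$. For $z<y$,
\begin{equation}\label{prod}
|G_\lambda(z,y)|=|G_\lambda(z,z)|\,e^{-\int_z^y\re M_+}=|G_\lambda(y,y)|\,e^{-\int_z^y\re M_-}.
\end{equation}
For periodic $h$ we have $R_\lambda h(z)=\int_\R G_\lambda(z,y)h(y)\,dy$.

We use the following observation. \emph{Let $|I|\le2/m$, $a\in\bar I$ and $\epsilon=1/6$. Suppose that $\phi\in H^1(I)$, $\phi(a)=1$, $(L-i\lambda)\phi=A\delta_a$ in $I$, and}
\begin{equation}\label{small}
|I||A|\le\epsilon^2,\qquad|I|\int_I(|\phi'|^2+m^2|\phi|^2)\le\epsilon^2 .
\end{equation}
\emph{Then $N_\lambda(I)<1$.}

To see this, write $N_\lambda=N_\lambda(I)$ and $P=\phi'-i\Theta\phi$. Then $P'=m^2\phi-i\Theta\phi'-A\delta_a$. By (\ref{small}) and the Cauchy--Schwarz inequality,
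\[
\sup_I|1-\phi|\le\epsilon,\qquad |I|\operatorname{osc}_IP\le2\epsilon+\epsilon N_\lambda^{1/2}+\epsilon^2 .
\]
Now $i\Theta=\phi'-P+i\Theta(1-\phi)$, and $\Theta$ is orthogonal to constants. Taking $L^2(I)$ norms modulo constants gives $N_\lambda^{1/2}\le3\epsilon+\epsilon^2+2\epsilon N_\lambda^{1/2}$. Hence $N_\lambda^{1/2}\le19/24$.

It follows that, whenever $\rho_\lambda(y)\le s$,
\begin{equation}\label{weyl}
\re M_+(y-s)\ge\frac1{72s},\qquad\re M_-(y+s)\ge\frac1{72s},\qquad|G_\lambda(y,y)|\le72s .
\end{equation}
For $s\ge1/m$ these are consequences of $\re M_\pm\ge m$. For $s<1/m$ we have $N_\lambda(I(y,s))\ge1$, so (\ref{small}) must fail on $I(y,s)$. Apply this to $\phi_\pm/\phi_\pm(y\mp s)$ with $A=0$ to get the first two bounds. For the third, apply it to $G_\lambda(\cdot,y)/G_\lambda(y,y)$, for which $A=M_+(y)+M_-(y)$ and the integral in (\ref{small}) is at most $\re A$.

For $\sigma=\rho_\lambda$ or $\rho$, define
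\[
d_\sigma(z,y)=\sup_{s>0}\frac1s\big|\{w\mbox{ between $z$ and $y$}:\ \sigma(w)\le s\}\big|,\qquad
\theta_\sigma(z,y)=\frac{\min\{\sigma(z),\sigma(y)\}}{\max\{\sigma(z),\sigma(y)\}} .
\]
The function $d_\sigma$ obeys the triangle inequality, and $d_\sigma(z,y)\le|\int_z^ydw/\sigma|$. Write $d_\lambda$ for $d_{\rho_\lambda}$. Shifting an interval by $s$ changes the measure above by at most $s$. So (\ref{weyl}) shows that both integrals in (\ref{prod}) are at least $(d_\lambda(z,y)-1)/72$. With $c=1/72$ we obtain
\begin{equation}\label{green}
|G_\lambda(z,y)|\lesssim\min\{\rho_\lambda(z),\rho_\lambda(y)\}\,e^{-c\,d_\lambda(z,y)} .
\end{equation}

We also need a summation rule. Use the measure of the part of $\{\sigma\le s\}$ between $z$ and $y$ as the variable of integration. This gives
\[
\int_{\{\sigma\le s\}}e^{-\beta d_\sigma(z,y)}\,dy\le2s/\beta\qquad(\beta>0).
\]
Summing over the sets where $2^{\nu-1}<\sigma(y)/\sigma(z)\le2^\nu$, $\nu\in\Z$, we find
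\begin{equation}\label{sum}
\int_\R\theta_\sigma(z,y)^\mu\,e^{-\beta d_\sigma(z,y)}\,\frac{dy}{\sigma(y)}\le K(\mu,\beta)\qquad(\mu,\beta>0),
\end{equation}
where $K$ depends on nothing else.

\paragraph{The size of the response.}
Take $\sigma=\rho_\lambda$ and abbreviate $\theta=\theta_\sigma$, $d=d_\sigma$. Insert (\ref{green}) in the formula for $R_\lambda h$, and separate the regions $\sigma(y)\le\sigma(z)$ and $\sigma(y)>\sigma(z)$. For $\|h\|_\infty\le1$,
\[
|R_\lambda h(z)|\lesssim\sigma(z)^2\int_\R\theta^2e^{-cd}\frac{dy}{\sigma(y)}
+\int_{\sigma(y)>\sigma(z)}\sigma(y)^2\,\theta e^{-cd}\frac{dy}{\sigma(y)} .
\]
By (\ref{sum}) and the Cauchy--Schwarz inequality,
\[
|R_\lambda h(z)|^2\lesssim\sigma(z)^4+\int_\R\sigma(y)^4\,\theta e^{-cd}\frac{dy}{\sigma(z)} .
\]
Integrate over $0<z<1$. By periodicity we may exchange the ranges of $y$ and $z$, and then use (\ref{sum}) in $z$. The result is
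\begin{equation}\label{perup}
\|R_\lambda h\|^2\lesssim\|h\|_\infty^2\int_0^1\rho_\lambda^4\,dy .
\end{equation}

For the converse, let $h\neq0$ be Lipschitz with $|h'|\le\Lambda|h|$. Then $|h|\ge e^{-\Lambda}\|h\|_\infty$. Let $w_j\ge0$ be a fixed bump function rescaled to $I(y_j,\delta\sigma_j)$. On this interval, $|\psi_j-1|\lesssim\delta^{1/2}$ by (\ref{psi}), and $|h/h(y_j)-1|\le e^{\Lambda\delta}-1$. Choose $\delta$, depending only on $\Lambda$, so that the interval lies in $I_j$ and $\re(\psi_jh/h(y_j))\ge1/2$ on it. The operator $L$ is symmetric for the bilinear pairing $\int hg$. Hence (\ref{conj}) and (\ref{psi}) give
\[
\delta\sigma_j|h(y_j)|\lesssim\Big|\int h\psi_jw_j\Big|
=\Big|\int R_\lambda h\;(L-i\lambda)(\psi_jw_j)\Big|
\lesssim(\delta\sigma_j)^{-3/2}\|R_\lambda h\|_{L^2(I_j)} .
\]
Squaring and summing over $j$ reverses (\ref{perup}), up to a factor $\delta^5e^{-2\Lambda}$. Parseval's identity now yields our first result.

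\begin{theorem}\label{T1}
Let $u$ be bounded and measurable. Let $f$ be $T$-periodic in time, square integrable over a period, and of zero $x$-average. The unique $T$-periodic solution of (\ref{eqn}) in $\dot L^2_{per}$ satisfies
\[
\frac1T\int_0^T\|C_*(t)\|^2\,dt\lesssim\sum_{k\ne0}\sum_{n\in\Z}\|f_{kn}\|_\infty^2\int_0^1\tau_{k,\omega_n}(y)^2\,dy .
\]
If all $f_{kn}$ are Lipschitz with $|f_{kn}'|\le\Lambda|f_{kn}|$, the reverse inequality holds with a constant depending only on $\Lambda$. This covers every plane wave with $k\neq0$ and every such source that is independent of $y$.
\end{theorem}

As an illustration, fix $k$ and $\omega$ and let $u$ be continuous. Suppose that $2\pi ku-\omega$ has a finite nonempty set $Z$ of zeros, and that its modulus is comparable to $\operatorname{dist}(y,Z)^\alpha$ with $\alpha>1/2$. Pair $\Theta'=V-\lambda$ with a bump on the half of $I(y,r)$ that faces away from the nearest zero. This reverses (\ref{Nup}) for small $r$, up to a constant independent of $\kappa$. So $\tau_{k,\omega}$ is of order $\min\{\kappa^{-\alpha/(\alpha+2)},\operatorname{dist}(y,Z)^{-\alpha}\}$, and a plane wave produces a variance of order $\kappa^{-(2\alpha-1)/(\alpha+2)}$ as $\kappa\to0$. The case $\alpha=1$ agrees with the internal-layer analysis of \cite{STD}.

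\section{Random source}

We now take the source to be the derivative of a $Q$-Wiener process $W$, where $Q$ is bounded, symmetric and nonnegative on $\dot L^2_{per}$:
\begin{equation}\label{spde}
dC=\big(-u(y)C_x+\kappa(C_{xx}+C_{yy})\big)\,dt+dW .
\end{equation}
The solution with $C_0=0$ is a centered Gaussian process with covariance
\[
\Sigma_t=\int_0^tS(s)QS(s)^*\,ds .
\]
Its variance is $\mathbb E\|C(t)\|^2=\Tr\Sigma_t$. Under Duan's hypothesis $\Tr\Sigma_t<\infty$, the unique invariant measure is the centered Gaussian measure with covariance $\Sigma_\infty$; see \cite{Duan} and \cite[Chapter 11]{DZ}.

The core of the analysis is an estimate for one mode. With $H=-\partial_y^2+\rho^{-2}$ on the circle, we claim that
\begin{equation}\label{one}
\int_0^\infty\|e^{-tL}g\|^2\,dt\asymp\langle H^{-1}g,g\rangle\qquad\mbox{for all }g\in L^2(0,1).
\end{equation}
We use the partition of Section 2 for $\sigma=\rho$, and write $\rho_j$, $d$, $\theta$ for $\sigma_j$, $d_\rho$, $\theta_\rho$. Put $\varphi=H^{-1}g$ and
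\[
E=\langle H^{-1}g,g\rangle=\int_0^1(|\varphi'|^2+\rho^{-2}|\varphi|^2),\qquad
E_j=\int_{I_j}(|\varphi'|^2+\rho^{-2}|\varphi|^2).
\]
Then $\sum_{j=1}^JE_j=2E$ and $\sup_{I_j}|\varphi|^2\lesssim\rho_jE_j$. Recall also that $m\le1/\rho_j$.

\paragraph{The lower bound.}
Regard $w_j=\chi_j\bar\varphi/\psi_j$ as a function on $\R$. By (\ref{psi}), $\|w_j'\|^2+\rho_j^{-2}\|w_j\|^2\lesssim E_j$. Let $D_j=\rho_j^{-2}-\partial_y^2$ on $\R$, and set
\[
v(t)=\eta_je^{-tD_j}w_j,\qquad\Phi_j(t)=e^{i\lambda_jt}\psi_jv(t).
\]
Then $\Phi_j(0)=\chi_j\bar\varphi$, and (\ref{conj}) gives
\[
(\partial_t-L)\Phi_j=e^{i\lambda_jt}\big[\psi_j(v_t+v''-m^2v)+2\psi_j'v'\big].
\]
By (\ref{psi}) and $\|v'\|_\infty^2\lesssim\rho_j\|v''\|^2$, the $L^2$ norm of this expression is $\lesssim\|D_je^{-tD_j}w_j\|$. Therefore
\[
\int_0^\infty\|(\partial_t-L)\Phi_j\|^2\,dt\lesssim\langle D_jw_j,w_j\rangle\lesssim E_j .
\]
For $F(t)=e^{-tL}g$ we have $\frac d{dt}\int F\Phi_j=\int F\,(\partial_t-L)\Phi_j$. Integrating in time,
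\[
\Big|\int g\chi_j\bar\varphi\Big|\lesssim E_j^{1/2}\|F\|_{L^2((0,\infty)\times I_j^*)} .
\]
The $I_j^*$ have bounded overlap, so summing gives $E\lesssim E^{1/2}\|F\|_{L^2((0,\infty)\times(0,1))}$. This is the lower bound in (\ref{one}).

\paragraph{Averaging the Green function over frequencies.}
By Plancherel's theorem, the left side of (\ref{one}) equals $\frac1{2\pi}\int_\R\|R_\lambda g\|^2d\lambda$. We first estimate
\[
\gamma(z,y)=\Big(\int_\R|G_\lambda(z,y)|^2\,d\lambda\Big)^{1/2}.
\]
The point is that few frequencies propagate over a long distance.

Let $\Delta=|z-y|>0$. If $d_\lambda(z,y)<\xi$, then $\rho_\lambda>\Delta/(2\xi)$ on more than half of the interval between $z$ and $y$. By (\ref{freq}) and Fubini's theorem, such $\lambda$ form a set of measure at most $16\xi^2/\Delta^2$. Hence
\begin{equation}\label{few}
\int_\R e^{-\beta d_\lambda(z,y)}\,d\lambda\le\frac{32}{\beta^2\Delta^2}\qquad(\beta>0).
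\end{equation}
Since $\rho_\lambda\le\rho$, we have $d_\lambda\ge d$. From (\ref{green}) and (\ref{few}) we get
\begin{equation}\label{gam}
\gamma(z,y)\lesssim\frac{\min\{\rho(z),\rho(y)\}}{\Delta}\,e^{-cd(z,y)/2},\qquad
\gamma(z,y)\lesssim\Big(\frac{\rho(y)}\Delta\Big)^{1/3}.
\end{equation}
For the second bound we used (\ref{freq}) and H\"older's inequality with exponents $3/2$ and $3$.

It follows that $\gamma\lesssim ab$, where
\[
a(z,y)=\theta(z,y)^{1/4}e^{-cd(z,y)/2},\qquad
b(z,y)=\min\big\{(\rho(y)/\Delta)^{1/3},\,(\rho(y)/\Delta)^{3/4}\big\}.
\]
Indeed, if $\Delta\le\rho(y)/2$, then $\theta\ge1/2$ and $d\le1$, and we use the second bound in (\ref{gam}). Otherwise $\max\{\rho(z),\rho(y)\}\le3\Delta$, and we use the first.

The function $a(z,\cdot)$ varies by a bounded factor on each $I_j^*$. By (\ref{sum}) and direct integration,
\begin{equation}\label{ab}
\sum_{j\in\Z}\ \sup_{y\in I_j^*}a(z,y)^2\lesssim1,\qquad\int_\R b(z,y)^2\,dz\lesssim\rho(y).
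\end{equation}

Suppose now that $r_\lambda$ is periodic and $|r_\lambda|\le\sum_je_j$ for all $\lambda$. Here $e_j\ge0$ is a periodic family, independent of $\lambda$, with $e_j$ supported in $I_j^*$. The Minkowski and Cauchy--Schwarz inequalities and (\ref{ab}) give
\[
\int_\R|R_\lambda r_\lambda(z)|^2\,d\lambda\le\Big(\sum_{j\in\Z}\int\gamma(z,y)e_j(y)\,dy\Big)^2
\lesssim\sum_{j\in\Z}\Big(\int b(z,y)e_j(y)\,dy\Big)^2 .
\]
Integrate over $0<z<1$. By periodicity, the right side becomes a sum over $1\le j\le J$ of integrals over $z\in\R$. Minkowski's inequality and (\ref{ab}) then yield
\begin{equation}\label{rem}
\int_\R\|R_\lambda r_\lambda\|^2\,d\lambda\lesssim\sum_{j=1}^J\rho_j\|e_j\|_{L^1}^2 .
\end{equation}

\paragraph{The upper bound.}
Estimate (\ref{rem}) ignores cancellation in $g$, so we first subtract local approximate solutions. Put $h_j=-\chi_j\varphi'/\psi_j$. Then $\|h_j\|^2\le E_j$, and
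\[
g=H\varphi=\sum_j\big(\psi_jh_j'+\psi_j'h_j+\chi_j\rho^{-2}\varphi\big).
\]
With $\zeta=\rho_j^{-2}+i(\lambda_j-\lambda)$, define on $\R$
\[
v_j=(\zeta-\partial_y^2)^{-1}h_j',\qquad F_j=\psi_j\eta_jv_j .
\]
The Fourier transform in $y$ gives $\int_\R\|v_j\|^2d\lambda\le\pi\|h_j\|^2$. By bounded overlap,
\begin{equation}\label{loc}
\int_\R\Big\|\sum_jF_j\Big\|^2d\lambda\lesssim E .
\end{equation}

The kernel of $(\zeta-\partial_y^2)^{-1}$ is $e^{-\sqrt\zeta|y|}/(2\sqrt\zeta)$, and $\re\sqrt\zeta\ge|\zeta/2|^{1/2}\gtrsim1/\rho_j$. Moreover $v_j'=\zeta(\zeta-\partial_y^2)^{-1}h_j-h_j$. Thus, uniformly in $\lambda$,
\[
\rho_j^{-1}|v_j|+|v_j'|\lesssim\cM h_j,
\]
where $\cM$ is the Hardy--Littlewood maximal operator.

By (\ref{conj}), the remainder $r_\lambda=g-(L-i\lambda)\sum_jF_j$ equals
\[
\sum_j\Big[\chi_j\rho^{-2}\varphi+\psi_j'h_j
+\psi_j\big((\rho_j^{-2}-m^2)\eta_jv_j+2\eta_j'v_j'+\eta_j''v_j\big)+2\psi_j'(\eta_jv_j)'\Big].
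\]
The $j$-th term is bounded, for all $\lambda$, by an absolute multiple of
\[
e_j=\rho_j^{-2}|\chi_j\varphi|+\mathbf 1_{I_j^*}\,(\rho_j^{-1}+|\psi_j'|)\,\cM h_j .
\]
By (\ref{psi}) and the $L^2$ boundedness of $\cM$, we have $\rho_j\|e_j\|_{L^1}^2\lesssim E_j$. Since $R_\lambda g=\sum_jF_j+R_\lambda r_\lambda$, the estimates (\ref{rem}) and (\ref{loc}) complete the proof of (\ref{one}).

\paragraph{Finite times and traces.}
The norm $\|e^{-sL}g\|$ is nonincreasing in $s$. Hence
\[
\int_0^t\|e^{-sL}g\|^2\,ds\asymp\int_0^\infty\|e^{-s(L+1/t)}g\|^2\,ds .
\]
Apply (\ref{one}) with $m^2+1/t$ in place of $m^2$. This replaces $\rho^{-2}$ by $\max\{\rho^{-2},m^2+1/t\}\asymp\rho^{-2}+1/t$. Inversion reverses inequalities between positive operators, so both integrals are $\asymp\langle(H+1/t)^{-1}g,g\rangle$.

Rescaling time by $\kappa$ gives (\ref{main}) on each mode $k\ne0$. For $k=0$ it follows from the spectral theorem, and we sum over the orthogonal modes. The estimate also holds for $S(s)^*$, because replacing $u$ by $-u$ leaves $\tau_k$ unchanged. Finally, for any orthonormal basis $(g_\nu)$,
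\[
\Tr\Sigma_t=\sum_\nu\int_0^t\|S(s)Q^{1/2}g_\nu\|^2\,ds,
\]
and (\ref{main}) applies to each term.

The noise is called \emph{homogeneous} if every $e^{2\pi i(kx+\ell y)}$, $(k,\ell)\ne(0,0)$, is an eigenfunction of $Q$. We denote the eigenvalue by $q_{k\ell}$. In this case the trace can be evaluated. Let $\sigma$ be positive, periodic and $1$-Lipschitz. Let $g=e^{i\xi y}$ with $\xi\in2\pi\Z$, and let $r=\min\{\sigma,1/|\xi|\}$. Then
\begin{equation}\label{wave}
\frac16\int_0^1r^2\le\big\langle(-\partial_y^2+\sigma^{-2})^{-1}g,g\big\rangle\le10\int_0^1r^2 .
\end{equation}
Indeed, the middle term is the supremum of $|\int\bar gw|^2/\int(|w'|^2+\sigma^{-2}|w|^2)$ over periodic $w\in H^1$. The choice $w=r^2g$ gives the lower bound. For the upper bound, note that $1-\xi^2r^2$ and $r'$ vanish almost everywhere outside $\{r=\sigma\}$. Therefore
\[
\Big|\int\bar gw\Big|=\Big|\int(1-\xi^2r^2)\bar gw-i\xi\int\bar g\,(r^2w)'\Big|\le\int r\Big(\frac{3|w|}\sigma+|w'|\Big),
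\]
and the Cauchy--Schwarz inequality finishes the proof. We use (\ref{wave}) with $\sigma=\min\{\rho,\sqrt{\kappa t}\}$, and arrive at the main theorem.

\begin{theorem}\label{T2}
Let $u$ be bounded and measurable, $\kappa>0$ and $0<t\le\infty$. Then (\ref{main}) holds, and so do the following statements, all with absolute constants.
\begin{enumerate}
\item[(a)] For every $Q$,
\[
\Tr\Sigma_t\asymp\Tr\big[Q^{1/2}(\cH+1/t)^{-1}Q^{1/2}\big].
\]
For $t=\infty$ this determines the variance of the invariant measure of (\ref{spde}).
\item[(b)] For homogeneous noise,
\[
\Tr\Sigma_t\asymp\sum_{k,\ell}q_{k\ell}\int_0^1\min\Big\{\tau_k(y),\ \frac1{\kappa\ell^2},\ t\Big\}\,dy .
\]
\item[(c)] If the noise is homogeneous and white in $y$, so that $q_{k\ell}$ depends only on $k$, then the whole covariance is determined:
\[
\langle\Sigma_tg,g\rangle\asymp\big\langle Q(\cH+1/t)^{-1}g,g\big\rangle\qquad\mbox{for all }g\in\dot L^2_{per}.
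\]
\end{enumerate}
\end{theorem}

Part (c) is (\ref{main}) for $S(s)^*$ and $Q^{1/2}g$, since such a $Q$ commutes with $S(s)$ and with $\cH$.

\paragraph{Small diffusivity.}
For the rest of this section the noise is homogeneous, nonzero and independent of $\kappa$, with $q_{0\ell}=0$. Suppose that the circle splits into $p$ arcs on each of which $u$ is monotone. Jumps are allowed, and $u'$ denotes the pointwise derivative, which exists almost everywhere.

Fix $k\ne0$ and $g=e^{2\pi i\ell y}$. We use the Feynman--Kac formula, in the spirit of \cite{CZD,GLM}. With a standard Brownian motion $B$, it gives, after scaling,
\[
S_k(s\kappa^{-1/3})g(y)=e^{-m^2s\kappa^{2/3}}\,\mathbb E\Big[g(y+\sqrt2\kappa^{1/3}B_s)
\exp\Big(-\frac{2\pi ik}{\kappa^{1/3}}\int_0^su(y+\sqrt2\kappa^{1/3}B_r)\,dr\Big)\Big].
\]
The modulus is at most $1$, and it is unchanged if we subtract $u(y)$ in the integral. The Gaussian variable $\int_0^sB_r\,dr$ has variance $s^3/3$. So at every point where $u$ is differentiable, dominated convergence gives
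\begin{equation}\label{kelvin}
\lim_{\kappa\to0}|S_k(s\kappa^{-1/3})g(y)|^2=\exp\big(-\tfrac23|2\pi ku'(y)|^2s^3\big).
\end{equation}
Integrating in $s$ and $y$ and summing over the modes, Fatou's lemma yields
\[
\liminf_{\kappa\to0}\kappa^{1/3}\Tr\Sigma_\infty\ge
X:=(3/2)^{1/3}\,\Gamma(4/3)\sum_{k,\ell}q_{k\ell}\int_0^1|2\pi ku'(y)|^{-2/3}\,dy .
\]
To prove convergence to $X$ we may assume $X<\infty$. Then $|u'|^{-2/3}$ is integrable and $\sum q_{k\ell}|k|^{-2/3}<\infty$. It remains to control large $s$.

Let $u$ be monotone on an interval $I$ with middle third $I'$. Take a smooth cutoff $\eta\ge0$, supported in $I$ and equal to $1$ on $I'$, with $\|\eta''\|\lesssim|I|^{-3/2}$. Since $\int\eta\,dV=\int\eta''\Theta$ for every $\lambda$,
\begin{equation}\label{mono}
|I|^2\int_{I'}|V'|\lesssim N(I)^{1/2}.
\end{equation}
The interval $I(y,\rho(y))$ contains such an $I$ with $|I|\ge2\rho(y)/(p+1)$, and $N(I)\le1$. By Jensen's inequality, the average of $|V'|$ over $I'$, raised to the power $-1/3$, is at most the average of $|V'|^{-1/3}$. Thus (\ref{mono}) gives
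\[
\tau_k\le K_p\,\kappa^{-1/3}|k|^{-2/3}\,\Omega,\qquad\Omega=\big(\cM(|u'|^{-1/3})\big)^2\in L^1(0,1),
\]
where $K_p$ depends only on $p$.

Since $\cH_k\ge1/\tau_k$, we have $\cH_k^{-1}\le\tau_k$. Apply (\ref{main}) to the datum $S_k(s\kappa^{-1/3})g$:
\[
\kappa^{1/3}\int_{s\kappa^{-1/3}}^\infty\|S_k(t)g\|^2\,dt\lesssim K_p|k|^{-2/3}\int_0^1\Omega\,|S_k(s\kappa^{-1/3})g|^2\,dy .
\]
By (\ref{kelvin}) and dominated convergence, the right side tends to zero when first $\kappa\to0$ and then $s\to\infty$, because $u'\ne0$ almost everywhere. On bounded ranges of $s$, bounded convergence applies to (\ref{kelvin}). So the contribution of each mode converges to the corresponding term of $X$. The same inequality with $s=0$ gives a summable majorant over $(k,\ell)$. Hence $\kappa^{1/3}\Tr\Sigma_\infty\to X$.

When $X=\infty$, Theorem \ref{T2} still gives the order of growth. Suppose that $u\in C^1$ has finitely many critical points $\bar y_i$, and that $|u'|$ is comparable to $|y-\bar y_i|^{\alpha_i}$ near $\bar y_i$. Use (\ref{Nup}) with $\lambda=V(y)$, and use (\ref{mono}) on the half of $I(y,r)$ that faces away from the nearest critical point. For small $r$, these show that $N(I(y,r))^{1/2}$ is comparable to $\kappa^{-1}r^3\sup_{I(y,r)}|u'|$, with constants depending on $u$ and $k$. So for small $\kappa$, $\tau_k(y)$ is comparable to
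\[
\min\big\{\kappa^{-1/3}|y-\bar y_i|^{-2\alpha_i/3},\ \kappa^{-(\alpha_i+1)/(\alpha_i+3)}\big\}
\]
near $\bar y_i$, and to $\kappa^{-1/3}$ elsewhere. We integrate this in Theorem \ref{T2}(b). The upper bound uses $\tau_k\le\tau_1$, and the lower bound uses a single forced mode. This proves the following.

\begin{theorem}\label{T3}
Let the noise be homogeneous, nonzero and independent of $\kappa$, with $q_{0\ell}=0$ for all $\ell$.
\begin{enumerate}
\item[(a)] For every bounded piecewise monotone profile,
\[
\lim_{\kappa\to0}\kappa^{1/3}\Tr\Sigma_\infty=\Big(\frac32\Big)^{1/3}\Gamma\Big(\frac43\Big)\sum_{k,\ell}q_{k\ell}\int_0^1\frac{dy}{|2\pi ku'(y)|^{2/3}}\ \in(0,\infty].
\]
\item[(b)] Let $\Tr Q<\infty$. Let $u\in C^1$ have finitely many critical points, with $u'$ vanishing to orders $\alpha_i>0$ as above, and put $\alpha=\max\alpha_i$. As $\kappa\to0$, $\Tr\Sigma_\infty$ is bounded above and below by positive multiples, depending on $u$ and $Q$, of
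\[
\kappa^{-1/3}\ \ (\alpha<\tfrac32),\qquad\kappa^{-1/3}\log(1/\kappa)\ \ (\alpha=\tfrac32),\qquad\kappa^{-\alpha/(\alpha+3)}\ \ (\alpha>\tfrac32).
\]
\end{enumerate}
\end{theorem}

Bedrossian and Coti Zelati \cite{BCZ} multiply such a noise by $\kappa^{a/2}$. For smooth profiles as in (b), they show that the invariant measures converge to $\delta_0$ when $(\alpha+1)/(\alpha+3)<a\le1$. Centered Gaussian measures converge weakly to $\delta_0$ exactly when their variances tend to zero. Theorem \ref{T3} therefore gives the exact range,
\[
a>\max\Big\{\frac13,\ \frac{\alpha}{\alpha+3}\Big\}.
\]
For $u=\sin2\pi y$ the threshold is $1/3$ rather than $1/2$. In this non-degenerate case, an upper bound of order $\kappa^{-1/3}$ on the variance can also be drawn from the weighted decay estimate of \cite{He}. Part (a) supplies the exact constant.

\section{Discussions}

The periodic solution and the invariant measure of \cite{Duan} have been described quantitatively under the original assumption that the shear profile is bounded. A periodic plane wave sustains a variance of order $\int\tau_{k,\omega}^2\,dy$. A white-in-time source on the mode $(k,0)$ sustains a variance of order $\int\tau_k\,dy$. Both are integrals over all streamlines. This explains why they can be much smaller than the bounds obtained from the decay rate of $\|S(t)\|$, which must accommodate the slowest streamline.

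The general statement behind the random case is (\ref{main}). It says that for every datum, the time integrals of $\|S(s)g\|^2$ and of $\|e^{-s\cH}g\|^2$ agree up to absolute constants. In this sense any shear flow acts like diffusion across the streamlines together with absorption at the rate $1/\tau_k(y)$.

The lower bound in Theorem \ref{T1} needs a condition on the $y$-dependence of the source, whereas Theorem \ref{T2}(a) needs none. The proofs use that the flow is steady and that the cross-section is one-dimensional. We make no claim for other flows.

\begin{thebibliography}{99}

\bibitem{AB} D. Albritton and R. Beekie, Sharp uniform-in-diffusivity mixing rates for passive scalars in parallel shear flows, arXiv:2511.18536.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, The Batchelor spectrum of passive scalar turbulence in stochastic fluid mechanics at fixed Reynolds number, arXiv:1911.11014.

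\bibitem{BCZ} J. Bedrossian and M. Coti Zelati, Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows, \emph{Arch. Ration. Mech. Anal.} 224 (2017); arXiv:1510.08098.

\bibitem{BCZGH} J. Bedrossian, M. Coti Zelati and N. Glatt-Holtz, Invariant measures for passive scalars in the small noise inviscid limit, \emph{Comm. Math. Phys.} 348 (2016); arXiv:1505.07356.

\bibitem{CS} N. Chernyavskaya and L. Shuster, Estimates for Green's function of the Sturm--Liouville operator, \emph{J. Differential Equations} 111 (1994), 410--420.

\bibitem{CCZW} M. Colombo, M. Coti Zelati and K. Widmayer, Mixing and diffusion for rough shear flows, arXiv:2009.12268.

\bibitem{CZD} M. Coti Zelati and T. D. Drivas, A stochastic approach to enhanced diffusion, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

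\bibitem{Duan} J. Duan, Passive tracer dispersion with random or periodic source, arXiv preprint, May 1998.

\bibitem{GLM} V. Gardner, K. L. Liss and J. C. Mattingly, A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows, arXiv:2410.05657.

\bibitem{He} S. He, Localized enhanced dissipation: a hypocoercivity approach, arXiv:2603.14657.

\bibitem{LM} K. L. Liss and J. C. Mattingly, The Batchelor spectrum for a deterministically driven passive scalar, arXiv:2603.08904.

\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, Sturm--Liouville operators with singular potentials, \emph{Math. Notes} 66 (1999).

\bibitem{STD} T. A. Shaw, J.-L. Thiffeault and C. R. Doering, Stirring up trouble: multi-scale mixing measures for steady scalar sources, \emph{Physica D} 231 (2007); arXiv:physics/0607270.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995).

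\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, \emph{Sci. China Math.} 64 (2021); arXiv:1811.11904.

\end{thebibliography}

\end{document}
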